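\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Teo}{Theorem}
\newtheorem{Lema}{Lemma}[section]
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lema]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MCG}{\mathrm{MCG}}

\title{Automorphisms of complexes of curves\\ on infinite genus surfaces, one band at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an orientable surface of infinite genus with compact boundary and no planar ends. Hern\'andez Hern\'andez and Valdez proved that the extended mapping class group of $S$ is the automorphism group of its curve complex, of its nonseparating curve complex and of its Schmutz graph. We give a short proof that treats the three cases together and uses no rigidity theorem for surfaces of finite type. We show that an automorphism respects Dehn twists, and then build a homeomorphism inducing it one band at a time. Beyond elementary facts about curves, the only input is the classical generation of mapping class groups by Dehn twists.
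\end{abstract}

\section{Introduction}

The extended mapping class group $\MCG^*(S)$ of an orientable surface $S$ consists of all homeomorphisms of $S$ up to isotopy. This article concerns its action on three objects.
\begin{enumerate}
\item The \emph{curve complex} $\cC(S)$ has a vertex for each isotopy class of essential curves, and a simplex for each finite set of pairwise disjoint ones.
\item The \emph{nonseparating curve complex} $\cN(S)$ is the subcomplex spanned by the nonseparating curves.
\item The \emph{Schmutz graph} $\cG(S)$ has the nonseparating curves as vertices, and an edge for each pair with intersection number one.
\end{enumerate}
Let $X$ stand for any of $\cC$, $\cN$, $\cG$. The action is a homomorphism
\[
\Psi_X:\MCG^*(S)\longrightarrow \Aut(X(S)).
\]
For surfaces of finite type, with a few small exceptions, $\Psi_X$ is an isomorphism by work of Ivanov, Korkmaz and Luo \cite{Iva,Kor99,Luo}, Irmak \cite{Irm} and Schmutz Schaller \cite{Sch}. Our aim is a simple proof of the following theorem of Hern\'andez Hern\'andez and Valdez.

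\begin{Teo}[\cite{HV}]\label{main}
Let $S$ be a surface of infinite genus with finitely many boundary components and no planar ends. Then $\Psi_X$ is an isomorphism for $X=\cC,\cN,\cG$.
\end{Teo}

The argument for surjectivity never looks at the ends, and it applies equally to a pair of surfaces.

\begin{Teo}\label{iso}
Let $S$ and $S'$ be surfaces of infinite genus without boundary, and let $X=\cC$, $\cN$ or $\cG$. Every isomorphism $X(S)\to X(S')$ is induced by a homeomorphism $S\to S'$.
\end{Teo}

For $X=\cC$ this is known \cite{BDR,HMV18}. We do not know a reference for $\cN$ and $\cG$ in the presence of planar ends. Passing to interiors gives the next statement, which also contains Theorem 2 and Corollary 1 of \cite{HV}.

\begin{Cor}\label{cor}
If $S$ and $S'$ satisfy the hypotheses of theorem \ref{main}, then every isomorphism $X(S)\to X(S')$ is induced by a homeomorphism $S\to S'$.
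\end{Cor}

The proof in \cite{HV} uses the ends of adjacency graphs, the classification of noncompact surfaces, the invariance of all intersection numbers, Dehn--Thurston coordinates, and lemmas from \cite{Irm,Sch,Sha}. For $X=\cC$ and empty boundary there are two later proofs, valid for every surface of infinite type. One is by Hern\'andez Hern\'andez, Morales and Valdez \cite{HMV18}. The other, by Bavard, Dowdall and Rafi \cite{BDR}, is the shortest we know. Both apply a rigidity theorem for surfaces of finite type to each member of an exhaustion and then fit the resulting homeomorphisms together, and both take injectivity from \cite{HMV19}. In \cite{BDR} this reduction takes about a page, but it leaves the rigidity itself to the quoted theorem, and it does not treat $\cN$ or $\cG$.

None of these tools is needed here. We first show that an isomorphism $\phi$ preserves the relations $i=0$ and $i=1$ between nonseparating curves, and deduce that it respects Dehn twists (\S\ref{S:rig}). We then realize $\phi$ by an embedding on a neighbourhood of four curves, and show that such an embedding extends over any band and any disc (\S\ref{S:sur}). Extending it and its inverse in turn produces the homeomorphism. A single surgery argument (\S\ref{S:split}) is used both for the twists and for the bands.

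Several ingredients come from earlier work. Lemmas \ref{L:C} and \ref{L:N} are variants of arguments of Ivanov \cite{Iva} (see also \cite{Irm}), and lemma \ref{L:G} is a variant of the criterion for disjointness in \cite{Sch}. Writing a curve as the resolution of two simpler ones is a device of \cite{Luo,Sch,HV}; what we add in \S\ref{S:split} is a short proof that also works relative to an arc. Twists are used to propagate rigidity in \cite{AL,Her}, and subsurfaces are grown by one band and one twist at a time in \cite{CS}. The proof of injectivity is a form of the Alexander method, as in \cite{HV,HMV19}.

\section{Preliminaries}

\subsection{Surfaces and their ends}

Surfaces are connected, orientable and second countable, and their boundary is a finite union of circles. A subsurface is a closed subset that is a surface in this sense. An end is \emph{planar} if it has a neighbourhood of genus zero.

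\subsection{Curves}

A \emph{curve} is a simple closed curve, or its isotopy class, that bounds neither a disc nor a once-punctured disc and is not parallel to the boundary. We write $i$ for the geometric intersection number. Curves $a,b$ are \emph{disjoint} if $i(a,b)=0$, which includes the case $a=b$; otherwise they \emph{intersect}. The words \emph{cross} and \emph{miss} refer to representatives, and crossings are transverse. A \emph{chain} is a sequence of distinct curves with $i=1$ for consecutive terms and $i=0$ for all other pairs.

We use freely the following facts from \cite[\S\S1.2--1.3]{FM}: the bigon criterion, the change of coordinates principle, and the fact that finitely many curves can be put in minimal position simultaneously. Isotopic curves that miss each other bound an annulus. Hence a curve that can be isotoped both into and off a subsurface is parallel to its boundary.

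Let $\V(Y)$ be the set of nonseparating curves of a surface $Y$. If $Y$ is a subsurface of $S$, each of them also defines an element of $\V(S)$. For $a\in\V(S)$ and $A\subset\V(S)$ put
\[
N(a)=\{x\in\V(S): i(x,a)=1\},\qquad
A^\perp=\{x\in\V(S): i(x,a)=0\text{ for all }a\in A\}.
\]

\begin{Lema}\label{L:fill}
Let $Y$ be a subsurface of a surface $S$ of infinite genus.
\begin{enumerate}
\item If $Y$ has positive genus, a curve disjoint from all of $\V(Y)$ can be isotoped off $Y$.
\item If $Y$ is a regular neighbourhood of a chain $A$ of length at least two and $S\setminus Y$ is connected, then $A^{\perp\perp}$ consists of the elements of $\V(S)$ that can be isotoped into $Y$.
\end{enumerate}
\end{Lema}

\begin{proof}
(1) Add to $Y$ its complementary discs and put the curve in minimal position with $\partial Y$. Unless it can be pushed off $Y$, it meets $Y$ in essential arcs or is a nonperipheral curve of $Y$. In either case it intersects an element of $\V(Y)$, because nonseparating curves fill a surface of positive genus.

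(2) Curves of $A^\perp$ can be isotoped off $Y$, which gives one inclusion. For the other, apply (1) to $Z=\overline{S\setminus Y}$, noting that $\V(Z)\subset A^\perp$.
\end{proof}

\begin{Lema}\label{L:dual}
Let $x\in\V(Y)$, and let $t$ be a nonseparating curve or proper arc in $Y$ that misses $x$. Then some curve crosses each of $x$ and $t$ exactly once.
\end{Lema}

\begin{proof}
Cut along $x\cup t$. The result is connected, or it has two components, each containing one side of $x$ and one side of $t$. In both cases the two sides of $x$ can be joined to the two sides of $t$ by disjoint arcs, which close up to the required curve.
\end{proof}

\subsection{Mapping class groups}

In $\MCG^*(S)$, neither homeomorphisms nor isotopies need fix the boundary pointwise. For a compact oriented surface $K$, we write $\MCG(K)$ for the group of orientation-preserving mapping classes that do fix it pointwise. The left Dehn twist about $a$ is $T_a$.

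If $i(a,b)=1$, then $a\cup b$ has a one-holed torus as a neighbourhood. Exactly two curves of this torus lie in $N(a)\cap N(b)$, namely
\begin{equation}\label{E:res}
T_a(b)=T_b^{-1}(a)\qquad\text{and}\qquad T_a^{-1}(b)=T_b(a).
\end{equation}
For arbitrary curves $z,c,w$ we have \cite[Proposition 3.4]{FM}
\begin{equation}\label{E:ineq}
i(T_z^n(c),w)\ \geq\ |n|\,i(z,c)\,i(z,w)-i(c,w).
\end{equation}
The one substantial result that we quote is classical. For (1) see \cite[\S4.4]{FM} or \cite[Theorem 3.1]{Kor02}, and for (2) see \cite[Theorem 2]{Waj}.

\begin{Teo}[Dehn, Lickorish, Humphries]\label{DLH}
Let $K$ be a compact surface of genus at least $2$.
\begin{enumerate}
\item $\MCG(K)$ is generated by twists about nonseparating curves.
\item Suppose $K$ is a regular neighbourhood of a chain $a_1,a_2,a_3,a_4$, and $m$ is a boundary curve of a regular neighbourhood of $a_1\cup a_2\cup a_3$. Then the twists about $a_1,\dots,a_4,m$ generate $\MCG(K)$.
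\end{enumerate}
\end{Teo}

\section{Splitting nonseparating curves}\label{S:split}

In this section we show that a map respecting the operation \eqref{E:res} is determined by its values on the curves that cross a given curve or arc once.

\begin{Def}[\sc Multiplicative maps]
Let $Y$ and $S'$ be oriented surfaces. A map $\psi:\V(Y)\to\V(S')$ is \emph{multiplicative} if $i(y,z)=1$ implies
\[
i(\psi(y),\psi(z))=1\qquad\text{and}\qquad \psi(T_y(z))=T_{\psi(y)}(\psi(z)).
\]
\end{Def}

Orientation-preserving embeddings induce multiplicative maps, and compositions of multiplicative maps are multiplicative.

\begin{Teo}\label{split}
Let $t$ be a curve or a compact proper arc in $Y$ such that $Y\setminus t$ is connected. If two multiplicative maps $\V(Y)\to\V(S')$ agree on the nonseparating curves that cross $t$ exactly once, then they are equal.
\end{Teo}

\begin{proof}
Let $x$ be a nonseparating curve that crosses $t$ in $k$ points. If $k=0$, take a curve $y$ crossing each of $x$ and $t$ once. Then $z=T_x(y)$ also crosses $t$ once, and $x=T_y(z)$ with $i(y,z)=1$. So the maps agree on $x$. By induction it now suffices, for $k\geq2$, to write $x=T_y(z)$ where $i(y,z)=1$ and $y,z$ each cross $t$ fewer than $k$ times.

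Orient $x$, which $t$ cuts into $k$ segments. Form a directed graph whose vertices are the regions of $Y\setminus(x\cup t)$, with one edge for each segment, going from the region on its left to the region on its right. This graph is connected because $Y\setminus t$ is.

We claim that some vertex is the head of one edge and the tail of another. Suppose not. Since the graph is connected and has at least two edges, it has no loops. Thus every vertex is either a source or a sink. Each component of $t\setminus x$ has an endpoint on $x$, where the two regions along it touch the same side of $x$. These two regions are therefore both sources or both sinks. So the division into sources and sinks disconnects $Y\setminus x$, a contradiction.

By the claim, some region contains an arc $\sigma$ from the right side of one segment to the left side of another. The endpoints of $\sigma$ cut $x$ into two arcs $x_1,x_2$, each of which crosses $t$. Hence $y=x_1\cup\sigma$ and $z=x_2\cup\sigma$ cross $t$ fewer than $k$ times. As $\sigma$ joins opposite sides of $x$, a neighbourhood of $x\cup\sigma$ is a one-holed torus in which $x,y,z$ pairwise intersect once. By \eqref{E:res}, $x=T_y(z)$ or $x=T_z(y)$.
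\end{proof}

\section{Proof of the main results}

\subsection{Injectivity}

\begin{Teo}\label{inj}
Let $S$ be as in theorem \ref{main}. A homeomorphism $h$ of $S$ that fixes every element of $\V(S)$ is isotopic to the identity.
\end{Teo}

We first account for the separating curves.

\begin{Lema}\label{L:sep}
Let $S$ have infinite genus. An automorphism of $\cC(S)$ that fixes every element of $\V(S)$ is the identity.
\end{Lema}

\begin{proof}
A separating curve $x$ and its image $x'$ are both separating, and they are disjoint from the same elements of $\V(S)$. Let $Z$ be a side of $x$ of positive genus. By lemma \ref{L:fill}(1) we can isotope $x'$ off $Z$, so that $Z$ lies in a side $Z'$ of $x'$. By the same lemma $x$ can be isotoped off $Z'$. Since $x\subset Z'$, it is parallel to $x'$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{inj}.}
By the lemma, $h$ fixes every curve. It preserves orientation, since otherwise it would exchange the two curves in \eqref{E:res}.

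As $S$ has no planar ends, we can cut it into compact pieces of genus at least $2$, and cut each piece into pairs of pants along curves that do not separate it. This gives a locally finite family of curves $p_1,p_2,\dots$ such that each pair of pants has three different cuffs, at most one of which lies in $\partial S$.

Isotope $h$ so that it preserves $p_1$, then $p_2$, and so on. By the bigon criterion, the $n$th isotopy can be supported in the component of $S\setminus(p_1\cup\dots\cup p_{n-1})$ that contains $p_n$. Once the cuffs of a pair of pants $Q$ have been treated, $h(Q)=Q$, for otherwise $S=Q\cup h(Q)$ would be compact. The later isotopies do not move $Q$, so all of them concatenate to an isotopy of $S$.

Now $h$ preserves the orientation, each pair of pants and each cuff. The mapping class group of a pair of pants is generated by its boundary twists \cite[\S3.6]{FM}, so $h$ is isotopic to a product $\prod_n T_{p_n}^{k_n}$. Applying \eqref{E:ineq} to a curve that intersects $p_n$ and no other $p_j$ gives $k_n=0$.\qed

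\subsection{Rigidity}\label{S:rig}

From here until \S\ref{S:final}, $S$ and $S'$ have infinite genus and no boundary, $S$ is oriented, and $\phi:X(S)\to X(S')$ is an isomorphism.

\begin{Teo}\label{twist}
The map $\phi$ restricts to a bijection $\V(S)\to\V(S')$ that preserves the relations $i=0$ and $i=1$ in both directions. For a suitable orientation of $S'$,
\begin{equation}\label{E:twist}
\phi(T_a(b))=T_{\phi(a)}(\phi(b))\qquad\text{for all }a,b\in\V(S).
\end{equation}
\end{Teo}

The proof needs three lemmas, one for each complex. A simplex of $\cC(S)$ \emph{splits} if its link is the join of two nonempty subcomplexes.

\begin{Lema}\label{L:C}
A curve $a$ is nonseparating if and only if it lies on an edge $\{a,b\}$ of $\cC(S)$ that splits, while neither $a$ nor $b$ splits.
\end{Lema}

\begin{proof}
Consider the curves in the link of a simplex $M$. Those in different components of $S\setminus M$ are disjoint, and any two in the same component intersect a third. So $M$ splits exactly when at least two components contain such curves. In particular, a curve does not split exactly when it is nonseparating or bounds a twice-punctured disc.

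If $a$ is nonseparating, take a nonseparating $b$ such that $a\cup b$ bounds a two-holed torus. If $a$ bounds a twice-punctured disc and $b$ does not split, then all components of $S\setminus(a\cup b)$ but one are twice-punctured discs, so $\{a,b\}$ does not split.
\end{proof}

\begin{Lema}\label{L:G}
Let $a,b\in\V(S)$ be distinct, with $i(a,b)\neq1$. Then $a$ and $b$ intersect if and only if
\[
N(a)\cap N(b)\subset\bigcup_{w\in W}N(w)\qquad\text{for some finite set }W\subset\V(S)\setminus\{a,b\}.
\]
\end{Lema}

\begin{proof}
Suppose $a$ and $b$ are in minimal position and cross $k\geq2$ times. Let $W$ be the set of nonseparating curves formed by a component of $b\setminus a$ and an arc of $a$ joining its endpoints. Each $w\in W$ has $i(w,a)\leq1$ and $i(w,b)\leq k-1$, so $w\neq b$ and $w\neq a$. Let $c$ cross each of $a$ and $b$ once, away from $a\cap b$. Take a component of $b\setminus a$ that misses $c$, and close it up with the arc of $a$ that crosses $c$. The resulting curve crosses $c$ once, so it is an element $w\in W$ with $c\in N(w)$.

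Now suppose $a$ and $b$ are disjoint, and let $W$ be any finite subset of $\V(S)\setminus\{a,b\}$. The set $N(a)\cap N(b)$ is nonempty by lemma \ref{L:dual}. Choose $c$ in it lying in as few of the sets $N(w)$, $w\in W$, as possible, and assume that $c\in N(w)$ for some $w\in W$.

There is a curve $z$ that is disjoint from $a$ and $b$ and intersects both $c$ and $w$. Indeed, if $w$ intersects $a$ or $b$, take that curve. Otherwise some curve $z_0$ disjoint from $a$ and $b$ intersects $w$, and by \eqref{E:ineq} we can take $z=T_w^n(z_0)$ with $n$ large.

The curves $T_z^n(c)$ lie in $N(a)\cap N(b)$. For $w'\in W$, the number $i(T_z^n(c),w')$ is constant if $w'$ is disjoint from $z$, and otherwise it tends to infinity by \eqref{E:ineq}. The second case includes $w'=w$, so for large $n$ we contradict the choice of $c$.
\end{proof}

\begin{Lema}\label{L:N}
Two curves $a,b\in\V(S)$ satisfy $i(a,b)=1$ if and only if
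\begin{enumerate}
\item $a$ is the only element of $\{a,b\}^{\perp\perp}$ that is disjoint from $a$, and
\item there are $x,y\in\V(S)$ such that two terms of the sequence $x,b,a,y$ intersect exactly when they are consecutive.
\end{enumerate}
\end{Lema}

\begin{proof}
If $i(a,b)=1$, then (1) follows from lemma \ref{L:fill}(2), and for (2) we extend $b,a$ to a chain.

Conversely, assume (1) and (2), and put the curves in minimal position. Let $Y$ be a regular neighbourhood of $a\cup b$ together with its complementary discs. Every element of $\V(S)$ that lies in $Y$ belongs to $\{a,b\}^{\perp\perp}$. If $Y$ is not a one-holed torus, then $a$ is a cuff of a pair of pants in $Y$ whose other two cuffs are not isotopic to $a$. A curve of $S$ crossing $a$ once crosses one of them an odd number of times. That cuff is nonseparating in $S$, contrary to (1).

So $Y$ is a one-holed torus. By (2), $x\neq a$ and $y\neq b$. Hence $x\cap Y$ contains an essential arc that misses $a$, and $y\cap Y$ contains one that misses $b$ and the first arc. Collapse $\partial Y$ to a point. In the resulting torus the two arcs become simple loops isotopic to $a$ and $b$, with only one point in common. Thus $i(a,b)=1$.
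\end{proof}

\noindent\textbf{Proof of theorem \ref{twist}.}
By lemma \ref{L:C}, an isomorphism of curve complexes restricts to an isomorphism $\cN(S)\to\cN(S')$. Lemmas \ref{L:G} and \ref{L:N} express each of the relations $i=0$ and $i=1$ on $\V(S)$ in terms of the other. This proves the first assertion.

Orient $S'$ arbitrarily, and write $x'=\phi(x)$. Let $i(a,b)=1$. By lemma \ref{L:fill}(2), the two curves in \eqref{E:res} form the set $\{a,b\}^{\perp\perp}\cap N(a)\cap N(b)$. So there is a sign $\epsilon=\epsilon(a,b)$ with
\[
\phi(T_a^{\pm1}(b))=T_{a'}^{\pm\epsilon}(b'),
\]
and \eqref{E:res} shows that $\epsilon(a,b)=\epsilon(b,a)$. If $b,a,c$ is a chain, then $T_a(b)$ and $T_a(c)$ are disjoint, whereas $T_{a'}^{\epsilon}(b')$ and $T_{a'}^{-\epsilon}(c')$ have algebraic intersection number $\pm2$. Therefore $\epsilon(a,b)=\epsilon(a,c)$, and $\epsilon$ is constant along every chain.

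Two pairs that lie in disjoint one-holed tori are the two ends of a chain of length five. Since the genus is infinite, any two one-holed tori are disjoint from a third. Hence $\epsilon$ is constant, and we orient $S'$ so that $\epsilon=1$.

Now $\phi$ is multiplicative. For $a\in\V(S)$, the maps $\phi\circ T_a$ and $T_{a'}\circ\phi$ are multiplicative and agree on $N(a)$. They are equal by theorem \ref{split} with $t=a$.\qed

\subsection{Surjectivity}\label{S:sur}

Orient $S'$ as in theorem \ref{twist}. For a compact subsurface $K\subset S$ and an orientation-preserving embedding $f:K\to S'$, let
\[
F(f)=\{x\in\V(K): f(x)=\phi(x)\}.
\]
Both $f$ and $\phi$ respect twists, the latter by \eqref{E:twist}. Consequently,
\begin{equation}\label{E:inv}
F(f)\text{ is invariant under the group generated by the twists }T_u,\ u\in F(f).
\end{equation}

\begin{Def}[\sc Charts]
We call $f$ a \emph{chart} for $\phi$ if $K$ has genus at least $2$ and $F(f)=\V(K)$.
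\end{Def}

Theorem \ref{iso} will follow from the next three lemmas.

\begin{Lema}\label{L:start}
There is a chart for $\phi$.
\end{Lema}

\begin{proof}
Let $K$ be a regular neighbourhood of a chain $a_1,\dots,a_4$. The curves $\phi(a_j)$ also form a chain, so there is an orientation-preserving embedding $f:K\to S'$ with $f(a_j)=\phi(a_j)$ for all $j$.

Let $Q\subset K$ be a regular neighbourhood of $A=\{a_1,a_2,a_3\}$, with boundary curves $m$ and $m^*$. An arc of $a_4$ joins $m$ to $m^*$ outside $Q$, so $S\setminus Q$ is connected. By lemma \ref{L:fill}(2), $A^\perp\cap A^{\perp\perp}=\{m,m^*\}$. The same description applies to $f(Q)$, so $\phi(m)$ is $f(m)$ or $f(m^*)$.

The hyperelliptic involution of $K$ preserves each $a_j$ and exchanges $m$ and $m^*$. Composing with it if necessary, we get $a_1,\dots,a_4,m\in F(f)$. By \eqref{E:inv} and theorem \ref{DLH}(2), $F(f)$ is invariant under $\MCG(K)$, which acts transitively on $\V(K)$.
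\end{proof}

\begin{Lema}\label{L:band}
Let $f:K\to S'$ be a chart, and let $B\subset S$ be a band, that is, a rectangle meeting $K$ in two opposite sides. Then $f$ extends to a chart on $K\cup B$.
\end{Lema}

\begin{proof}
Let $\beta$ be the core of $B$ and $t$ its cocore. Choose $y\in\V(K)$ and an arc $\alpha\subset K$ that joins the endpoints of $\beta$ and crosses $y$ once. Put $c=\alpha\cup\beta$, so that $i(c,y)=1$. The two halves of $\alpha$ join $\partial K$ to the two sides of $y$. Hence $K\setminus(\alpha\cup y)$ is connected and has the same genus as $K\setminus y$, which is positive. Let $R\subset K$ be a thin rectangle around $\alpha$, and let $Y=\overline{K\setminus R}$.

We first extend $f$ so that $f(c)=\phi(c)$. The curve $c$ is disjoint from all of $\V(Y)$, so $\phi(c)$ is disjoint from all of $\V(f(Y))$. By lemma \ref{L:fill}(1), it has a representative $c'$ that misses $f(Y)$. Take one that crosses $f(y)$ as few times as possible. The set $f(Y\setminus y)$ is connected, has positive genus, and misses $c'$ and $f(y)$. So a bigon between these two curves would miss it, hence miss $f(Y)$, and could be removed. Thus there is no bigon, and $c'$ crosses $f(y)$ in $i(\phi(c),\phi(y))=1$ point.

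It follows that exactly one arc of $c'$ runs through the rectangle $f(R)$ from end to end. The other arcs of $c'\cap f(R)$ can be pushed out, after which we may assume that $c'\cap f(K)=f(\alpha)$. Extend $f$ by mapping $B$ onto a band around the remaining arc of $c'$, with $\beta$ going to that arc. This is possible because both surfaces are oriented and $f$ preserves orientation. Now $F(f)$ contains $c$ and $\V(K)$.

Next let $x\in\V(K\cup B)$ cross $t$ once, and isotope it so that $x\cap B=\beta$. The arc $x\cap K$ does not separate $K$, since otherwise $x$ would separate the orientable surface $K\cup B$. Thus $x\cap K$ and $\alpha$ are nonseparating arcs with the same endpoints. By change of coordinates, an element of $\MCG(K)$ takes $c$ to $x$. So $x\in F(f)$ by theorem \ref{DLH}(1) and \eqref{E:inv}.

Finally, $f$ and $\phi$ define multiplicative maps on $\V(K\cup B)$ that agree on the curves crossing $t$ once. They are equal by theorem \ref{split}.
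\end{proof}

\begin{Lema}\label{L:disc}
Let $f:K\to S'$ be a chart, and let $E\subset S$ be a disc with $E\cap K=\partial E$. Then $f$ extends to a chart on $K\cup E$.
\end{Lema}

\begin{proof}
Choose $u,v\in\V(K)$ that bound, together with $\partial E$, a pair of pants $P\subset K$. Then $K\setminus P$ is connected and has positive genus. The curves $u$ and $v$ are isotopic in $S$, so $f(u)$ and $f(v)$ are isotopic in $S'$ and bound an annulus. This annulus cannot contain $f(K\setminus P)$, so it misses that set and contains $f(P)$. The rest of the annulus is a disc bounded by $f(\partial E)$, and we map $E$ onto it. The extension is a chart because each nonseparating curve of $K\cup E$ is isotopic to one of $K$.
\end{proof}

\subsubsection{Proof of theorem \ref{iso}}

Let $f:K\to S'$ be a chart. A compact subsurface containing $K$ in its interior is connected, so it has a handle decomposition relative to $K$ without $0$-handles. In other words, it is obtained from $K$ by adding bands, discs and a collar. Charts clearly extend over collars. By lemmas \ref{L:band} and \ref{L:disc}, $f$ therefore extends to a chart whose domain contains any given compact subset of $S$. The inverse of a chart for $\phi$ is a chart for $\phi^{-1}$, so we can enlarge the image in the same way.

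Start with lemma \ref{L:start} and alternate the two kinds of extension. We obtain charts $f_n:K_n\to S'$, each extending the previous one, such that the interiors of the $K_n$ cover $S$ and the interiors of the $f_n(K_n)$ cover $S'$. Their union is a homeomorphism $h:S\to S'$. Every nonseparating curve of $S$ belongs to some $\V(K_n)$, so $h$ agrees with $\phi$ on $\V(S)$. This settles the cases $X=\cN$ and $X=\cG$. For $X=\cC$, apply lemma \ref{L:sep} to $h^{-1}\circ\phi$.\qed

\subsubsection{Proof of corollary \ref{cor} and theorem \ref{main}}\label{S:final}

Let $S$ and $S'$ now be as in theorem \ref{main}. They have the same complexes as their interiors. By theorem \ref{iso}, an isomorphism $\phi:X(S)\to X(S')$ is induced by a homeomorphism $h$ between the interiors. The planar ends of the interiors are exactly the punctures left by the boundary circles, so $h$ matches these punctures. Hence, if $S_0$ is the complement of an open collar of $\partial S$, then $h(S_0)$ is the complement of an open collar of $\partial S'$. Extend $h|_{S_0}$ over the collars to a homeomorphism $S\to S'$. It induces $\phi$, since every curve can be isotoped into $S_0$.

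This proves corollary \ref{cor}. Taking $S'=S$ shows that $\Psi_X$ is surjective, and theorem \ref{inj} shows that it is injective.\qed

\end{document}
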